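\documentclass[pre,amssymb]{revtex4}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Prob}{\mathsf P}
\newcommand{\Ex}{\mathsf E}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Lagrangian chaos synchronizes independent food chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations have shown that two food chains which exchange no individuals can synchronize while a chaotic flow carries them across a nutrient patch. Here we prove a permanent and general form of this effect. In any smooth, time--periodic, incompressible flow on a closed two--dimensional domain, an arbitrarily weak nutrient heterogeneity synchronizes two colonies in almost every chaotic parcel, under explicit nondegeneracy conditions and for all but countably many oscillation frequencies. The time--averaged phase distance is zero for identical colonies and tends to zero with their mismatch. No randomness, uniform hyperbolicity or rate of mixing is assumed. The colonies may themselves be chaotic, provided that their chaotic variables act weakly on the phase and separate more slowly than fluid particles do.
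\end{abstract}

\keywords{synchronization, chaotic advection, population dynamics}
\maketitle

\section{Introduction}

A plankton community drifting with a current experiences the spatial structure of its environment as a signal in time. Under chaotic advection \cite{aref} this signal is irregular, and all the populations of a parcel receive the same one. Auyuanet, Mart\'\i\ and Montagne \cite{amm} simulated two slightly different food chains in a meandering jet and found that their phases lock, without migration, inside a nutrient patch. Their evidence concerns one flow and the finite time that a parcel spends in the patch. Here we prove that chaotic advection produces lasting coherence in almost every chaotic parcel of a general time--periodic flow.

Synchrony caused by a shared environment is known in ecology as the Moran effect \cite{moran}, and its theory usually treats the environment as a rapidly decorrelating noise. A laminar flow does not supply such a noise. Its trajectories are deterministic, they stick for long times near regular islands \cite{ketzmerick}, and for a given flow no bound on the decay of correlations is usually available. Our argument needs no such bound. The flow enters through the positivity of its Lyapunov exponent.

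Section~\ref{model} reviews earlier work and describes the flows and the food chains. The theorem is stated and proved in Sec.~\ref{results}, where we also examine its hypotheses. Section~\ref{conclusions} collects the conclusions and the questions left open.

\section{Models}
\label{model}

Weak common noise synchronizes limit cycles. Phase reduction gives the Lyapunov exponent and the distribution of the phase difference for white noise \cite{teramae,goldobin,nakao}, and the analysis has been extended to colored noise \cite{kurebayashi}. Phase synchronization of nonidentical chaotic oscillators by noise was found numerically \cite{zhou}. Global synchronization has been proved for independent random circle maps \cite{antonov,kleptsyn,newman,malicet}, and for certain open classes of circle maps driven by a uniformly expanding map \cite{homburg,rajasekar}. For nonuniformly hyperbolic drives, Viana proved that typical linear cocycles have nonzero exponents \cite{viana}. We know of no earlier proof of global synchronization of nonlinear oscillators by a general smooth flow, even for identical limit cycles. Our proof adapts the martingale argument used for random circle maps \cite{antonov,kleptsyn,newman}, and it compares trajectories along stable and unstable curves in the manner of Refs.~\cite{viana,avila}.

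Parcels move according to
\begin{equation}
\dot{\mathbf r}=\mathbf V(\mathbf r,t),
\end{equation}
where $\mathbf V$ is smooth, incompressible and of period $1$ in time. The domain is a closed surface, such as a doubly periodic box. A bounded chaotic zone of the jet of Ref.~\cite{amm} is included if the channel is closed periodically and the two frequencies of the jet are commensurate, since the velocity can be cut off away from that zone.

The chaotic sea is the set of parcels with a positive Lyapunov exponent. Up to a null set it is a countable union of ergodic components of positive area \cite{pesin}. We fix one of them, $\Lambda$, and call its exponent $\lambda_F$. The nutrient input is
\begin{equation}
u_0(\mathbf r,t)=\bar u+\varepsilon s(\mathbf r,t),\qquad |s|\le1,
\end{equation}
with $s$ continuous, Lipschitz in $\mathbf r$ and of period $1$ in $t$. A parcel receives the signal $s(t)=s(\mathbf r(t),t)$.

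Each parcel contains two colonies, $i=1,2$. We split their variables into a pacemaker $X_i$, which sets the rhythm, and a remainder $Y_i$, which may be absent:
\begin{align}
\dot X_i&=F(X_i)+\varepsilon s(t)\,G(X_i)+\delta\,E_i(X_i,Y_i,s(t)),\label{X}\\
\dot Y_i&=H_i(X_i,Y_i,\varepsilon s(t)).\label{Y}
\end{align}
All functions are smooth, and the $E_i$ are arbitrary with $C^1$ norm at most $1$. Thus $\delta$ measures both the mismatch of the pacemakers and the feedback of the remainder. The functions $H_1$ and $H_2$ need not resemble each other. We make three assumptions.

\begin{itemize}
\item[(H1)] The equation $\dot X=F(X)$ has an exponentially stable limit cycle of frequency $\omega$. If $\Theta$ is its asymptotic phase, the phase response $Z(\theta)=\nabla\Theta\cdot G$ on the cycle has no period shorter than $2\pi$.
\item[(H2)] For $\varepsilon=\delta=0$, colony $i$ has a compact region $\mathcal N_i$ on whose smooth boundary the vector field points strictly inward, and whose $X$--projection lies in the basin of the cycle. Its flow $g_i^t$ satisfies
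\[
\chi_i=\lim_{t\to\infty}t^{-1}\log\max_{\mathcal N_i}\|Dg_i^t\|<\lambda_F .
\]
\item[(H3)] For almost every parcel of $\Lambda$, the signal has no integer period.
\end{itemize}

If there is no remainder, then $\chi_i=0$ and $\mathcal N_i$ can contain any given compact part of the basin. The inequality in (H2) resembles the one that governs the smooth--filamental transition of reacting tracers \cite{neufeld}. If the period map is mixing on $\Lambda$, (H3) holds as soon as $s(\cdot,0)$ is not almost everywhere constant there.

The first example is the three--level chain of Refs.~\cite{blasius,amm},
\begin{align}
\dot u&=a(u-u_0)-\alpha_1\frac{uv}{1+k_1u},\nonumber\\
\dot v&=-b_iv+\alpha_1\frac{uv}{1+k_1u}-\alpha_2vw,\label{chain}\\
\dot w&=-c(w-w^*)+\alpha_2vw,\nonumber
\end{align}
at parameters where it has a stable cycle. Here $X=(u,v,w)$, $G=(-a,0,0)$, and $\delta$ is proportional to $|b_1-b_2|$. The condition on $Z$ holds, for instance, near a nondegenerate supercritical Hopf bifurcation of a coexistence equilibrium. Indeed, the Jacobian is tridiagonal with nonzero off--diagonal entries, so its left eigenvectors have a nonzero $u$--component and the first harmonic dominates $Z$.

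Two further examples allow chaos. In a longer chain, $X$ may describe oscillating lower levels and $Y$ sparse upper levels with arbitrary dynamics. Alternatively, $X$ may be a single angle and $Y$ a set of chaotic amplitudes. This idealizes the regime of uniform phase and chaotic amplitude described in Ref.~\cite{blasius}.

\section{Results}
\label{results}

\begin{theorem}
Assume {\rm(H3)}. There is a countable set $\mathcal E$ of frequencies, depending only on the flow, $\Lambda$ and $s$, with the following property. Suppose that {\rm(H1)} and {\rm(H2)} hold and $\omega\notin\mathcal E$. Then there is $\varepsilon_0>0$ such that, for every $0<\varepsilon<\varepsilon_0$ and every $\eta>0$, there is $\delta_0>0$ for which
\begin{equation}
\limsup_{T\to\infty}\frac1T\int_0^T|X_1(t)-X_2(t)|\,dt\le\eta
\label{main}
\end{equation}
in almost every parcel of $\Lambda$, whenever $0\le\delta\le\delta_0$ and the initial states are Lipschitz functions of position with values in $\mathcal N_i$. The same bound holds for the distance between the phases. In particular, both averages tend to zero when $\delta=0$.
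\end{theorem}

The initial phases need not be close, and the remainders $Y_i$ need not synchronize. Any finite number of colonies is covered by taking them in pairs.

We first encode the trajectories by sequences of letters and reduce each pacemaker to a phase. We then show that suitable words shrink or enlarge any phase difference. A bounded martingale must fluctuate each time such words are available, and this limits how often the phases can be apart. Below, $C$ denotes constants independent of $\varepsilon$, $\delta$, $\eta$ and the trajectory. We take $\delta\le\varepsilon$, and no smallness condition on $\varepsilon$ will involve $\eta$.

\medskip\noindent\emph{Coding of the trajectories.}
Climenhaga, Luzzatto and Pesin proved that every ergodic hyperbolic Sinai--Ruelle--Bowen measure of a smooth diffeomorphism of a closed surface lifts to a Young tower (Theorems B and C of Ref.~\cite{clp}). Normalized area on $\Lambda$ is such a measure for the period map. We use their result, with the distortion estimates of Ref.~\cite{young}, in the following form.

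There is a countable alphabet in which each letter has an integer duration $R\ge1$. On two--sided sequences $\xi=(\xi_j)$ there is a probability $\Prob$, invariant and mixing under the shift $S$, with $\Ex R<\infty$. Put $t_0=0$ and $t_{n+1}=t_n+R(\xi_n)$. Each sequence determines a fluid trajectory $\mathbf r_\xi(t)$, with $\mathbf r_{S\xi}(t)=\mathbf r_\xi(t+t_1)$, and hence a signal $s_\xi(t)$. The law of $\mathbf r_\xi(0)$ is equivalent to area on a subset $\Lambda_0\subset\Lambda$ of positive area.

We call $(\xi_j)_{j<0}$ the past and $(\xi_j)_{j\ge0}$ the future. We write $\xi\sim_n\tilde\xi$ if two sequences agree at all indices below $n$, and $\cG_n$ for the $\sigma$--algebra generated by those letters. There are $\lambda>0$ and an integer $K$ such that:

\begin{itemize}
\item[(C1)] If $\xi_j=\tilde\xi_j$ for $m\le j<n$, where $-\infty\le m\le0\le n\le\infty$, then for $t_m\le t\le t_n$
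\[
|\mathbf r_\xi(t)-\mathbf r_{\tilde\xi}(t)|\le C\bigl(e^{-\lambda(t-t_m)}+e^{-\lambda(t_n-t)}\bigr).
\]
\item[(C2)] Every finite word has positive probability. Given almost any past, the conditional law of the future lies between $\Prob^+/K$ and $K\Prob^+$, where $\Prob^+$ is its unconditional law.
\item[(C3)] For each $\lambda_1<\lambda_F$ there is an almost surely finite function $B(\xi)$ of the past such that $\tilde\xi\sim_0\xi$ implies, for $t\le0$,
\[
|\mathbf r_\xi(t)-\mathbf r_{\tilde\xi}(t)|\le B(\xi)\,e^{\lambda_1t}\,|\mathbf r_\xi(0)-\mathbf r_{\tilde\xi}(0)| .
\]
\end{itemize}

Property (C1) is the uniform contraction along the stable and unstable curves of the base of the tower. It also defines $\mathbf r_\xi$ for every sequence, by continuity. Property (C2) is bounded distortion. Property (C3) follows from Pesin's unstable manifold theorem \cite{pesin}. Backward in time, an unstable curve of the base shrinks exponentially while the size of Pesin's local manifold decays subexponentially, so the former eventually lies in the latter. Nothing is assumed about the tail of $R$.

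\medskip\noindent\emph{Reduction to a phase.}
Near the cycle we use the smooth phase $\theta=\Theta(X)$ \cite{guckenheimer} and transverse coordinates $y$. Equation~(\ref{X}) becomes
\begin{equation}
\dot\theta=\omega+\varepsilon sZ(\theta,y)+O(\delta),\qquad
\dot y=A(\theta,y)+\varepsilon sG_\perp(\theta,y)+O(\delta),
\label{tube}
\end{equation}
with $Z(\theta,0)=Z(\theta)$ and $A(\theta,0)=0$. Since the cycle is exponentially stable, $y$ can be chosen so that the symmetric part of $\partial_yA(\theta,0)$ is at most $-4\kappa<0$. All solutions starting in $\mathcal N_i$ enter an invariant tube $|y|\le C\varepsilon$, in a time bounded independently of the signal. The next lemma is the classical integral manifold construction \cite{hale}, with the estimates that we need.

\begin{lemma}\label{reduce}
For small $\varepsilon$, each continuous signal $s$ with $|s|\le1$ determines a graph $y=h_s(t,\theta)$, compatibly with time translations. Its size and its Lipschitz constant in $\theta$ are at most $C\varepsilon$. The function $\Omega_s(t,\theta)=\omega+\varepsilon s(t)Z(\theta,h_s(t,\theta))$ satisfies
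\begin{gather}
\Omega_s=\omega+\varepsilon s(t)Z(\theta)+\varepsilon^2Q_s(t,\theta),\label{expand}\\
|\Omega_s(t,\theta)-\Omega_{\tilde s}(t,\theta)|\le C\varepsilon\sup_{\tau\le t}e^{-\kappa(t-\tau)}|s(\tau)-\tilde s(\tau)|,\label{memory}
\end{gather}
where $Q_s$ and its Lipschitz constant in $\theta$ are bounded by $C$. Each colony obeys
\begin{equation}
|y-h_s(t,\theta)|+|\dot\theta-\Omega_s(t,\theta)|\le C\delta+o(1)
\label{pseudo}
\end{equation}
as $t\to\infty$, uniformly in the signal and the initial state.
\end{lemma}

\noindent\emph{Proof.} Set $\delta=0$ first. In the tube, a tangent vector $(\theta',y')$ satisfies
\[
|\dot\theta'|\le C\varepsilon(|\theta'|+|y'|),\qquad \tfrac{d}{dt}|y'|\le-3\kappa|y'|+C\varepsilon|\theta'| .
\]
Hence the cone $|y'|\le(C/\kappa)\varepsilon|\theta'|$ is invariant. The circle $y=0$, released at time $-T$, therefore remains a graph $h^T$ of slope $O(\varepsilon)$.

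Now let $(\theta,y)$ solve (\ref{tube}) in the tube, with a signal $\tilde s$ and any $\delta\le\varepsilon$. Write $h=h^T(t,\theta)$ and suppress the argument $\theta$. The invariance of the graph gives
\[
\tfrac{d}{dt}(y-h)=A(y)-A(h)+\varepsilon[\tilde sG_\perp(y)-sG_\perp(h)]-\varepsilon\,\partial_\theta h\,[\tilde sZ(y)-sZ(h)]+O(\delta).
\]
It follows that
\[
\tfrac{d}{dt}|y-h|\le-2\kappa|y-h|+C\varepsilon|s-\tilde s|+C\delta .
\]
With $\tilde s=s$ and $\delta=0$, this shows that $h^T$ converges to a limit $h_s$ as $T\to\infty$. With $\delta=0$ it gives (\ref{memory}), and with $\tilde s=s$ it gives (\ref{pseudo}). Equation~(\ref{expand}) follows from the bounds on $h_s$. $\square$

\medskip
We call solutions of $\dot\theta=\Omega_{s_\xi}(t,\theta)$ \emph{ideal}, and write $\Phi^\xi_t$ for their evolution from time $0$ to time $t$. We decrease $\lambda$ so that $\lambda\le\kappa$, and take $\varepsilon$ so small that the Lipschitz constant of $\Omega_s$ in $\theta$ is below $\lambda/2$.

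\begin{lemma}\label{compare}
{\rm(a)} If $\xi\sim_n\tilde\xi$, lifts of ideal solutions for the two sequences satisfy, for $\tau\le t\le t_n$,
\[
|\theta(t)-\tilde\theta(t)|\le e^{\lambda(t-\tau)/2}|\theta(\tau)-\tilde\theta(\tau)|+C\varepsilon e^{-\lambda(t_n-t)} .
\]
{\rm(b)} If $\xi$ and $\tilde\xi$ have the same future, then $\Phi^\xi_t(I)\subset\Phi^{\tilde\xi}_t(I^+)$ for every arc $I$ and all $t\ge0$. Here $I^+$ is $I$ enlarged by $C\varepsilon$ at each end.
\end{lemma}

\noindent\emph{Proof.} In case (a), by (C1) and (\ref{memory}), the two vector fields differ by at most $C\varepsilon e^{-\lambda(t_n-t)}$, and Gronwall's inequality applies. In case (b) they differ by at most $C\varepsilon e^{-\lambda t}$. If $\theta(t)$ is an ideal solution for $\xi$ and $C_1=2C/\lambda$, then $\theta(t)+C_1\varepsilon e^{-\lambda t}$ is a subsolution and $\theta(t)-C_1\varepsilon e^{-\lambda t}$ is a supersolution of the equation for $\tilde\xi$. The comparison principle gives the inclusion. $\square$

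\medskip\noindent\emph{Words that change the phase difference.}
Fix a letter $o$, of duration $p$. The constant sequence $\cdots ooo\cdots$ describes a periodic trajectory, whose signal $s_o$ has period $p$. Take a word $W$ whose duration is a multiple of $p$, place it at index $0$, and fill all other places with $o$. The resulting trajectory is homoclinic to the periodic one. By (C1) its signal is $s_o+D_W$, where $D_W(t)$ decays exponentially as $t\to\pm\infty$.

\begin{lemma}\label{pulse}
There is such a word $W_*$ for which $D=D_{W_*}$ is not identically zero.
\end{lemma}

\noindent\emph{Proof.} Suppose not. Given any $\xi$, let $W$ consist of $p$ copies of $\xi_{-n}\cdots\xi_{n-1}$. The corresponding sequence has a signal of period $p$, and after $n$ shifts it agrees with $\xi$ for $-n\le j<n$. Letting $n\to\infty$ in (C1), we find that $s_\xi$ has period $p$. This contradicts (H3). $\square$

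\medskip
The transform $\hat D(\nu)=\int D(t)e^{i\nu t}dt$ is analytic in a strip around the real axis and is not identically zero. Its real zeros are therefore isolated, and the set
\begin{equation}
\mathcal E=2\pi\mathbb Q\ \cup\ \{\omega:\ \hat D(k\omega)=0\ \text{for some integer }k\ge1\}
\end{equation}
is countable. From now on $\omega\notin\mathcal E$. The function
\begin{equation}
\Pi(\theta)=\int D(t)Z(\theta+\omega t)\,dt
\end{equation}
has Fourier coefficients $Z_k\hat D(k\omega)$. For $k\ne0$ these vanish only when $Z_k$ does, so $\Pi$ has no period shorter than $2\pi$.

We describe an arc $[\theta,\theta+\varphi]$ by the point $(\theta,\varphi)$ of the compact cylinder $\mathcal I=S^1\times[0,2\pi]$. For a $C^1$ function $g$ on the circle, the quotient
\[
g^\flat(\theta,\varphi)=\frac{g(\theta+\varphi)-g(\theta)}{2\sin(\varphi/2)}
\]
extends continuously to $\mathcal I$ and has zero mean in $\theta$. Put $z=\log\tan(\varphi/4)$, which tends to $-\infty$ for short arcs and to $+\infty$ for almost full ones. By (\ref{expand}), an arc bounded by two ideal solutions obeys
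\begin{equation}
\dot z=\varepsilon s_\xi(t)Z^\flat(\theta,\varphi)+O(\varepsilon^2),
\label{zdot}
\end{equation}
uniformly for $0<\varphi<2\pi$.

\begin{lemma}\label{steer}
There are $\rho>0$ and a finite set of words such that the following holds for small $\varepsilon$. For each $(\theta_0,\varphi_0)\in\mathcal I$ and each sign, the set contains a word during which $z$ changes by at least $\varepsilon$ with that sign. This is true for every arc that starts within $\rho$ of $(\theta_0,\varphi_0)$, whatever letters precede and follow the word.
\end{lemma}

\noindent\emph{Proof.} During a word of fixed duration $T$ we have $\theta=\theta_0+\omega t+O(\rho+\varepsilon)$ and $\varphi=\varphi_0+O(\rho+\varepsilon)$. By (\ref{zdot}) and the uniform continuity of $Z^\flat$, it suffices to find words, in a fixed finite set, for which
\[
\Sigma=\int_0^Ts_\xi(t)Z^\flat(\theta_0+\omega t,\varphi_0)\,dt
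\]
is at least $2$, or at most $-2$.

Since $\Pi$ has no shorter period, $\Pi^\flat(\cdot,\varphi)$ is not identically zero for any $\varphi\in[0,2\pi]$. It has zero mean. By compactness, its positive and negative parts both have mean at least $c_0>0$, uniformly in $\varphi$.

Let $W_*$ have duration $qp$. Consider the blocks $o^{2m+q}$ and $o^mW_*o^m$, both of duration $\ell=(2m+q)p$. Concatenate $n$ blocks, and put $\iota_j=1$ if block $j$ is of the second kind and $\iota_j=0$ otherwise. On every block except the first and the last, (C1) gives
\[
s_\xi(t)=s_o(t)+\iota_jD(t-j\ell-mp)+O(e^{-\lambda mp}).
\]
Using also the exponential decay of $D$, we obtain
\[
\Sigma=\int_0^{n\ell}s_o(t)Z^\flat(\theta_0+\omega t,\varphi_0)\,dt
+\sum_{j=0}^{n-1}\iota_j\Pi^\flat\bigl(\theta_0+\omega(j\ell+mp),\varphi_0\bigr)
+O(n\ell e^{-\lambda mp})+O(\ell).
\]
Fix $m$ so large that the third term is at most $c_0n/2$ in absolute value. Choose $\iota_j=1$ exactly when the corresponding value of $\Pi^\flat$ is positive.

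Because $\omega/2\pi$ is irrational, the flow $(t\bmod p,\ \theta+\omega t)$ and the rotation by $\omega\ell$ are uniquely ergodic. Hence the integral is $o(n)$ and the sum is at least $c_0n-o(n)$, uniformly on $\mathcal I$. Thus $\Sigma\ge2$ for a fixed large $n$. Selecting the negative values instead gives $\Sigma\le-2$. The $2^n$ concatenations form the required set. $\square$

\medskip\noindent\emph{Coherence of ideal solutions.}
The signal depends slightly on future letters, and so do the phases of the colonies. We therefore allow initial phases $\theta_i(0;\xi)$ that satisfy
\begin{equation}
\dist\bigl(\theta_i(0;\xi),\theta_i(0;\tilde\xi)\bigr)\le B_*e^{-\lambda t_n}
\quad\text{whenever }\xi\sim_n\tilde\xi,\ n\ge0 .
\label{regular}
\end{equation}
Let $d_n$ be the distance on the circle between the two ideal solutions at time $t_n$.

\begin{lemma}\label{mart}
Let $\varepsilon$ be small. For every $\eta>0$ and $B_*<\infty$ there is $N$ such that
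\[
\frac1N\sum_{n=0}^{N-1}\Ex[d_n\mid\cG_0]\le\eta
\]
for almost every past and all initial phases satisfying {\rm(\ref{regular})} for that past.
\end{lemma}

\noindent\emph{Proof.} Fix the past, and let $\Prob$ and $\Ex$ be conditional on it. The atoms of $\cG_n$ are then the words of $n$ letters. Let $I_n$ be the positively oriented arc from $\theta_1(t_n)$ to $\theta_2(t_n)$, and let $\varphi_n\in[0,2\pi)$ be its length.

We first construct a martingale. Let $\xi^o$ be $\xi$ with its past replaced by $\cdots ooo$, and define measures of total mass $2\pi$ on the circle by
\[
\nu_j(J)=\int|\Phi^{\xi^o}_{t_j}(J)|\,d\Prob^+ .
\]
Along a subsequence, the means $n^{-1}\sum_{j<n}\nu_j$ converge weakly to a measure $\nu$. Along a further subsequence, $n^{-1}\sum_{j<n}\varphi_j$ converges weakly in $L^2$ to a variable $\bar\varphi\in[0,2\pi]$. Put $M_n=\Ex[\bar\varphi\mid\cG_n]$.

Among $3K$ disjoint closed arcs of length $\pi/(3K)$ there is one, $J$, with $\nu(J)\le2\pi/(3K)$. Let $J'$ be its middle half. The length of $J'$ does not depend on $\varepsilon$, so we may assume $(J')^+\subset J$. Suppose that $I_n\subset J'$ throughout an atom of $\cG_n$. Lemma~\ref{compare}(b) and (C2) give $\Ex[\varphi_{n+j}\mid\cG_n]\le K\nu_j(J)$ on that atom. Since $J$ is closed, averaging over $j$ yields $M_n\le K\nu(J)$. The same argument applies to the complementary arc $I_n^c$. Thus, on an atom,
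\begin{equation}
I_n\subset J'\ \Rightarrow\ M_n\le\tfrac{2\pi}3,\qquad
I_n^c\subset J'\ \Rightarrow\ M_n\ge\tfrac{4\pi}3 .
\label{two}
\end{equation}

Next we control the dependence on future letters. Choose $n_0$ with $B_*e^{-\lambda n_0/2}\le\varepsilon$. If $n'\ge n\ge n_0$ and $\xi\sim_{n'}\tilde\xi$, then (\ref{regular}) and Lemma~\ref{compare}(a) give
\begin{equation}
\dist\bigl(\theta_i(t_n;\xi),\theta_i(t_n;\tilde\xi)\bigr)\le C\varepsilon e^{-\lambda(t_{n'}-t_n)},
\label{fuzz}
\end{equation}
with $C$ independent of $B_*$. Choose $k$ with $C\varepsilon e^{-\lambda k}\le\eta/4$. By (C2) there is a finite set $\mathcal A$ of letters such that, for every $n\ge0$, the letters $\xi_n,\dots,\xi_{n+k-1}$ all lie in $\mathcal A$ with probability at least $1-\eta$. Let $A_n$ be the union of those atoms of $\cG_{n+k}$ on which these letters lie in $\mathcal A$ and which contain a sequence with $d_n\ge\eta$. Then
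\begin{equation}
\Ex d_n\le\eta+\pi\eta+\pi\Prob(A_n).
\label{dn}
\end{equation}

Fix $n\ge n_0$ and an atom in $A_n$. By (\ref{fuzz}), $\eta/2\le\varphi_n\le2\pi-\eta/2$ throughout the atom. By (\ref{zdot}), $|z(t_{n+k})|\le z_*$ there, where $z_*$ depends only on $\eta$, $k$ and $\mathcal A$. Moreover, consider any smaller atom of $\cG_{n'}$, $n'\ge n+k$. By (\ref{fuzz}), and Lemma~\ref{compare}(a) applied from time $t_n$, the lifts of both endpoints of $I_{n'}$ vary over it by at most $C\varepsilon$. For small $\varepsilon$, the arc $I_{n'}$ therefore varies by less than $\rho$ in $\mathcal I$.

We can now apply Lemma~\ref{steer} repeatedly. At each stage we pick one sequence of the current atom and append the word that lowers $z$ for its arc. This lowers $z$ by at least $\varepsilon$ for all sequences of the new atom. After a number of words depending only on $z_*$ and $\varepsilon$, the arc is shorter than $|J'|/4$.

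We then append a run of letters $o$ chosen so that the rigid rotation brings the midpoint of the arc within $|J'|/8$ of the center of $J'$. Since $\omega p/2\pi$ is irrational, the length of this run is bounded independently of $\varepsilon$ and $\eta$. The actual motion differs from the rotation by $O(\varepsilon)$, so the arc ends inside $J'$ throughout the final atom. Raising $z$ instead places the complementary arc inside $J'$.

Both continuations use at most $L$ letters from a fixed finite set, where $L$ does not depend on $n$, the atom, the past or the initial phases. By (C2), each has conditional probability at least $\beta>0$, with the same uniformity. By (\ref{two}), at the end of one of them the martingale differs from $M_{n+k}$ by at least $\pi/3$. Jensen's inequality gives
\[
\Ex(M_{n+k+L}-M_{n+k})^2\ge\beta\,(\pi/3)^2\,\Prob(A_n).
\]
Martingale increments are orthogonal and $0\le M_n\le2\pi$, so the sum of the left side over $n$ is at most $L(2\pi)^2$. Hence
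\begin{equation}
\sum_{n\ge n_0}\Prob(A_n)\le36L/\beta .
\end{equation}
Together with (\ref{dn}), this bounds the mean in the lemma by $(1+\pi)\eta+\pi(n_0+36L/\beta)/N$. Since $\eta$ is arbitrary, the lemma follows. $\square$

\medskip\noindent\emph{Proof of the theorem.}
Choose $\max_i\chi_i<\chi<\lambda_1<\lambda_F$. There is a time $t_*$ at which $\max\|Dg_i^{t_*}\|<e^{\chi t_*}$. For small $\varepsilon$, this inequality and the invariance of $\mathcal N_i$ persist for all signals. The linearization of (\ref{X})--(\ref{Y}) over any time $t$ thus has norm at most $Ce^{\chi t}$.

Fix an integer $m\ge0$ and release the colonies at time $-m$ in the parcel $\mathbf r_\xi$. Let $\xi\sim_{n+k}\tilde\xi$, with $k\ge0$. By (C1) and (C3), for $t\le t_n$,
\[
|\mathbf r_\xi(t)-\mathbf r_{\tilde\xi}(t)|\le CB(S^n\xi)\,e^{-\lambda_1(t_n-t)}e^{-\lambda(t_{n+k}-t_n)} .
\]
Interpolate linearly between the two signals, and along a geodesic between the two initial positions. The interpolating solutions remain in $\mathcal N_i$, so the variation of constants formula applies along them. Because $\chi<\lambda_1$, its integral is bounded uniformly in $n$, and the contribution of the initial field decays. For all large $n$, uniformly in $\xi$, the true phases therefore satisfy
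\begin{equation}
\dist\bigl(\theta_i(t_n;\xi),\theta_i(t_n;\tilde\xi)\bigr)\le B_n\,e^{-\lambda(t_{n+k}-t_n)},\qquad B_n=CB(S^n\xi).
\label{true}
\end{equation}
This is condition (\ref{regular}) at time $t_n$. The sequence $B_n$ is stationary, $B_n$ is $\cG_n$--measurable, and $C$ does not depend on the initial fields.

Let $d_n^*$ be the true phase distance at time $t_n$, and let $\zeta>0$. Choose $B_*$ with $\Prob(B_0>B_*)\le\zeta$. Take $N$ from Lemma~\ref{mart}, with $\zeta$ in place of $\eta$, and choose $T_*$ with $K\Prob(t_N>T_*)\le\zeta$. Divide the indices into blocks $jN\le n<(j+1)N$. At the start of each block, launch ideal solutions from the true phases. If the block lasts at most $T_*$, then (\ref{pseudo}) and Gronwall's inequality keep the true phases within $C_{T_*}(\delta+o(1))$ of the ideal ones. Hence, as $j\to\infty$,
\begin{equation}
\frac1N\sum_{n=jN}^{(j+1)N-1}\Ex[d_n^*\mid\cG_{jN}]
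\le(1+\pi)\zeta+C_{T_*}\bigl(\delta+o(1)\bigr)+\pi\mathbf 1_{\{B_{jN}>B_*\}} .
\label{block}
\end{equation}

The conditioning can be removed from long--time averages. By (\ref{true}),
\[
\bigl|d_n^*-\Ex[d_n^*\mid\cG_{n+k}]\bigr|\le\min(\pi,\,2B_ne^{-\lambda k}).
\]
By the ergodic theorem, the average of the right side over $n$ is arbitrarily small when $k$ is large. Also, $\Ex[d_n^*\mid\cG_{n+k}]-\Ex[d_n^*\mid\cG_{jN}]$ is a sum of at most $N+k$ terms of the form $\Ex[d_n^*\mid\cG_{n+l}]-\Ex[d_n^*\mid\cG_{n+l-1}]$. For each fixed $l$ these terms are bounded martingale differences in $n$, so their average tends to zero almost surely. Averaging (\ref{block}) over $j$, we conclude that almost surely
\begin{equation}
\limsup_{n\to\infty}\frac1n\sum_{j<n}d_j^*\le(1+2\pi)\zeta+C_{T_*}\delta .
\end{equation}

It remains to consider the times between the $t_n$. Letters of duration greater than $R_*$ occupy a fraction $\Ex[R\,\mathbf 1_{\{R>R_*\}}]/\Ex R$ of the time, which tends to zero as $R_*\to\infty$. During any other letter $\xi_n$, the phase distance is at most $C_{R_*}(d_n^*+\delta+o(1))$. Choosing first $R_*$, then $\zeta$, and finally $\delta_0$, we make the time--averaged phase distance as small as we wish. By (\ref{pseudo}) both pacemakers lie near the same Lipschitz graph, so
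\[
|X_1-X_2|\le C\bigl(\dist(\theta_1,\theta_2)+\delta\bigr)+o(1).
\]
This proves (\ref{main}) for almost every parcel that lies in $\Lambda_0$ after $m$ periods. By ergodicity these sets, for $m\ge0$, cover $\Lambda$ up to a null set. $\square$

\medskip\noindent\emph{The spatial pattern.}
Let $\delta=0$, and let $X(\mathbf r,t)$ be the pacemaker field of one colony. The fields shifted by one period solve the same advection--reaction equations, again with Lipschitz initial data, and can serve as the second colony. If $\Lambda_t$ is the advected image of $\Lambda$, the theorem and dominated convergence give
\begin{equation}
\lim_{T\to\infty}\frac1T\int_0^T\!\!\int_{\Lambda_t}|X(\mathbf r,t+1)-X(\mathbf r,t)|\,d\mathbf r\,dt=0 .
\end{equation}
In this averaged sense the pattern forgets its initial condition and repeats with the period of the stirring. Each parcel nevertheless keeps oscillating at a frequency close to $\omega$.

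\medskip\noindent\emph{Role of the hypotheses.}
The phase model $\dot\theta_i=\omega_i+\varepsilon s(t)Z(\theta_i)$ shows that (H1) and (H3) are needed. Take $\omega_1=\omega_2$. If $Z$ has period $2\pi/m$ with $m\ge2$, two phases separated by that amount never approach. If the signal is periodic and $Z$ is analytic, the dynamics reduces to an analytic circle map close to a rotation. By Arnold's theorem \cite{arnold}, for small $\varepsilon$ this map is conjugate to a rotation for most frequencies in any bounded interval, and distinct phases then stay apart. The coherence in the theorem therefore depends on the irregularity of the signal.

The time average in (\ref{main}) is also needed. Let $\Delta=|\omega_1-\omega_2|>0$, and let $s$ vanish outside a patch. Denote by $f(\tau)$ the fraction of time that the parcel spends in stays outside the patch longer than $\tau$. During such a stay the phase difference turns uniformly, and its mean distance from zero over a full turn is $\pi/2$. Full turns fill at least half of every stay longer than $2\pi/\Delta$. Therefore
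\begin{equation}
\liminf_{T\to\infty}\frac1T\int_0^T\dist(\theta_1,\theta_2)\,dt\ge\frac\pi4\,f(2\pi/\Delta).
\end{equation}
When the stays are unbounded, any mismatch produces recurrent phase slips. The incoherence then vanishes with the mismatch no faster than the tail of the trapping times allows.

\section{Conclusions}
\label{conclusions}

We have proved that chaotic advection through a weakly heterogeneous nutrient field synchronizes independent food chains, for all but countably many frequencies. The result holds from arbitrary initial phases, over infinite times, and in almost every parcel of any chaotic component on which the signal is not periodic. It survives small mismatch and weak feedback from chaotic variables. The mechanism is that homoclinic excursions of a parcel can shrink or enlarge any phase difference, while a bounded martingale cannot keep fluctuating. Because the argument counts excursions and not their durations, it is unaffected by slow mixing.

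Several questions remain. The theorem covers the chain (\ref{chain}) in its periodic regimes, but not at the chaotic parameters and finite forcing simulated in Ref.~\cite{amm}, where the feedback of the predator is not small. The thresholds $\varepsilon_0$ and $\delta_0$ are not explicit, and we obtain no rate of convergence. Finally, the statement about almost every parcel has content only when the chaotic sea has positive area. This is proved for some smooth area--preserving maps \cite{katok,berger}, whereas for the meandering jet the evidence is numerical. The proof uses only the coding and properties (C1)--(C3), so it also applies to parcels that are typical for a Bernoulli measure on a horseshoe.

\begin{thebibliography}{99}
\bibitem{aref} H. Aref, J. Fluid Mech. \textbf{143}, 1 (1984).
\bibitem{amm} A. Auyuanet, A. C. Mart\'\i, and R. Montagne, \emph{Chaos--induced coherence in two independent food chains}, arXiv:nlin/0408008.
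\bibitem{moran} P. A. P. Moran, Aust. J. Zool. \textbf{1}, 291 (1953).
\bibitem{ketzmerick} G. Cristadoro and R. Ketzmerick, Phys. Rev. Lett. \textbf{100}, 184101 (2008).
\bibitem{teramae} J. Teramae and D. Tanaka, Phys. Rev. Lett. \textbf{93}, 204103 (2004).
\bibitem{goldobin} D. S. Goldobin and A. Pikovsky, Phys. Rev. E \textbf{71}, 045201 (2005).
\bibitem{nakao} H. Nakao, K. Arai, and Y. Kawamura, Phys. Rev. Lett. \textbf{98}, 184101 (2007).
\bibitem{kurebayashi} W. Kurebayashi, K. Fujiwara, and T. Ikeguchi, EPL \textbf{97}, 50009 (2012).
\bibitem{zhou} C. Zhou and J. Kurths, Phys. Rev. Lett. \textbf{88}, 230602 (2002).
\bibitem{antonov} V. A. Antonov, Vestnik Leningrad. Univ. Mat. Mekh. Astronom., no. 2, 67 (1984).
\bibitem{kleptsyn} V. A. Kleptsyn and M. B. Nalskii, Funct. Anal. Appl. \textbf{38}, 267 (2004).
\bibitem{newman} J. Newman, \emph{Synchronisation in invertible random dynamical systems on the circle}, arXiv:1502.07618.
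\bibitem{malicet} D. Malicet, Commun. Math. Phys. \textbf{356}, 1083 (2017).
\bibitem{homburg} A. J. Homburg, \emph{Circle diffeomorphisms forced by expanding circle maps}, arXiv:1108.1093.
\bibitem{rajasekar} K. Rajasekar, \emph{Negative Lyapunov exponent of circle maps forced by expanding circle endomorphisms}, arXiv:2508.21645.
\bibitem{viana} M. Viana, Ann. Math. \textbf{167}, 643 (2008).
\bibitem{avila} A. Avila and M. Viana, Invent. Math. \textbf{181}, 115 (2010).
\bibitem{pesin} Ya. B. Pesin, Russ. Math. Surv. \textbf{32}(4), 55 (1977).
\bibitem{neufeld} Z. Neufeld, C. L\'opez, and P. H. Haynes, Phys. Rev. Lett. \textbf{82}, 2606 (1999).
\bibitem{blasius} B. Blasius, A. Huppert, and L. Stone, Nature \textbf{399}, 354 (1999).
\bibitem{clp} V. Climenhaga, S. Luzzatto, and Ya. Pesin, Ann. Henri Poincar\'e \textbf{23}, 973 (2022); arXiv:1904.00034.
\bibitem{young} L.-S. Young, Ann. Math. \textbf{147}, 585 (1998).
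\bibitem{guckenheimer} J. Guckenheimer, J. Math. Biol. \textbf{1}, 259 (1975).
\bibitem{hale} J. K. Hale, \emph{Ordinary Differential Equations} (Wiley, New York, 1969), Chap. VII.
\bibitem{arnold} V. I. Arnold, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{25}, 21 (1961).
\bibitem{katok} A. Katok, Ann. Math. \textbf{110}, 529 (1979).
\bibitem{berger} P. Berger and D. Turaev, Adv. Math. \textbf{349}, 1234 (2019).
\end{thebibliography}

\end{document}
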